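\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\cQ}{\overline{Q_T}}

\title{A short proof of global existence for the triangular
Shigesada--Kawasaki--Teramoto system in every dimension, and of parabolic
regularisation for increasing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bouton, Desvillettes and Dietert showed that the triangular
  Shigesada--Kawasaki--Teramoto (SKT) system has global strong solutions in
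  dimension $d\le4$. They deduced this from a H\"older estimate for solutions
  of $a\partial_tw-\Delta w=f$ with $a$ rough and $\partial_tw\ge0$. We give
  short proofs of both theorems. The H\"older estimate follows from the overlap
  of two heat kernels, with no localisation and no iteration. The existence
  theorem then follows from a single energy estimate, which works in every
  dimension.
\end{abstract}

\section{Introduction}

Shigesada, Kawasaki and Teramoto \cite{SKT} introduced their cross-diffusion
system to describe the segregation of competing populations. In the triangular
case without self-diffusion, the two densities $u,v\ge0$ obey
\begin{equation}\label{eq:skt}
  \left\{
  \begin{aligned}
    \partial_tu-\Delta(\mu u)&=u\,(r_u-d_{11}u-d_{12}v),
      \qquad \mu:=d_1+\sigma v,\\
    \partial_tv-d_2\Delta v&=v\,(r_v-d_{21}u-d_{22}v)
  \end{aligned}
  \right.
\end{equation}
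in a bounded domain $\Omega\subset\R^d$ with outer unit normal $n$. The boundary
and initial conditions are
\begin{equation}\label{eq:skt-data}
  \partial_n(\mu u)=\partial_nv=0\ \text{ on }\R_+\times\partial\Omega,
  \qquad (u,v)(0,\cdot)=(u_\init,v_\init).
\end{equation}

For a long time, global strong solutions were available only for $d\le2$
\cite{LNW,Des}, for weak cross-diffusion \cite{CLY1}, or in the presence of
self-diffusion \cite{CLY2,Tuoc}. Bouton, Desvillettes and Dietert
\cite[Theorem~1]{BDD} reached $d\le4$, and later adapted their method to
Dirichlet conditions \cite{BDD-Dir}. Blow-up criteria and a recent account of
the problem can be found in \cite{Ber}.

This paper gives a simpler proof of their existence theorem. The proof does not
use the restriction $d\le4$; we know of no earlier treatment of the case $d\ge5$.

\begin{thm}\label{thm:skt}
  Let $\Omega\subset\R^d$, $d\ge1$, be a bounded $C^2$ domain, and let
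  $d_1,d_2,\sigma>0$ and $r_u,r_v,d_{ij}\ge0$. Let
  $u_\init,v_\init\in C^2(\cO)$ be nonnegative and satisfy the boundary
  conditions. Then, for any finite $p>d+2$, problem
  \eqref{eq:skt}--\eqref{eq:skt-data} has a nonnegative solution on
  $\R_+\times\Omega$ such that
  \[
    u,\ v,\ \mu u\in X_T:=W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega))
    \qquad\text{for all }T>0 .
  \]
  In particular the solution is strong: every term in \eqref{eq:skt} is defined
  almost everywhere.
\end{thm}

As in \cite{BDD}, which builds on \cite{CGV,FMT}, we integrate the first
equation in time. This leads to the scalar problem
\begin{equation}\label{eq:w}
  a\,\partial_tw-\Delta w=f,\quad \partial_tw\ge0
  \quad\text{in }Q_T:=(0,T)\times\Omega,
  \qquad \partial_nw=0,\qquad w(0)=w_\init,
\end{equation}
where the coefficient $a(t,x)$ is only measurable, with
\begin{equation}\label{eq:a}
  0<a_0\le a\le c_0a_0 .
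\end{equation}
A weak notion of solution suffices. We ask that $w\in C([0,T];L^1(\Omega))$,
that $\partial_tw$ and $\nabla w$ be integrable on $(\tau,T)\times\Omega$ for
each $\tau>0$, and that
$\int_\Omega(a\,\partial_tw\,\varphi+\nabla w\cdot\nabla\varphi)=\int_\Omega f\varphi$
for almost every $t$ and all $\varphi\in C^1(\cO)$. We set
\begin{equation}\label{eq:constants}
  \delta:=\frac{|B(0,1)|}{4\,\ee^{d}}\Big(\frac{d}{4\pi c_0}\Big)^{d/2},
  \qquad K:=7\sqrt{d\,c_0},\qquad \alpha_0:=\frac{\delta}{4\ln K}.
\end{equation}
The second result that we reprove is the regularity theorem
\cite[Theorem~4]{BDD}.

\begin{thm}\label{thm:holder}
  Let $\Omega\subset\R^d$ be a bounded $C^2$ domain, let $T>0$, and let
  $p,q\in[1,\infty]$ satisfy $\gamma:=2-\frac2p-\frac dq>0$. Let
  $0<\alpha\le\min(\alpha_0,\gamma)$. If $w$ solves \eqref{eq:w}--\eqref{eq:a}
  with $w_\init$ Lipschitz and $f\in L^p(0,T;L^q(\Omega))$, then
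  \[
    \|w\|_{C^\alpha(\cQ)}\le C_*
    \big(\|f_+\|_{L^pL^q}+\|w_\init\|_{\Lip}\big)^{1-\alpha/\gamma}
    \big(\|f\|_{L^pL^q}+\|w_\init\|_{\Lip}\big)^{\alpha/\gamma},
  \]
  where $C_*$ depends only on $\alpha,p,q,d,\Omega,T,a_0,c_0$.
\end{thm}

Here the Lipschitz and H\"older norms include the supremum norm, and the
H\"older quotient has denominator $|t-t'|^{\alpha/2}+|x-x'|^\alpha$.

\begin{remark}
  The exponent $\alpha_0$ depends only on $d$ and $c_0$. The explicit exponent
  of \cite{BDD} is at most $\min(\delta',\gamma)$, where
  $\delta'=\frac{13}{1568}(98\pi)^{-d/2}d^{d/2+1}\ee^{-dc_0}|B(0,1)|$. It is
  covered by Theorem~\ref{thm:holder}, because
  $\delta/\delta'\ge30\cdot4^d\sqrt{c_0}/d\ge4\ln K$.
\end{remark}

Since $w$ is increasing, it lies between two heat flows with different
diffusivities. This observation comes from \cite{BDD,CGV,FMT}. In \cite{BDD} it
is applied in small cylinders, with mixed boundary conditions, and the resulting
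decay of oscillation is iterated. We apply it in the whole of $\Omega$, where
only the Neumann heat semigroup $P_t$ appears. The following strict contraction
then lets us absorb the H\"older seminorm in one step.

\begin{proposition}\label{prop:contraction}
  Let $\Omega$ be a bounded $C^2$ domain and $c_0\ge1$. There is
  $r_0=r_0(\Omega,c_0)>0$ with the following property. Let
  $0<\alpha\le\alpha_0$ and $\eta>0$, and let $\psi:\Omega\to\R$ be measurable
  with $|\psi(z)-\psi(z')|\le H(|z-z'|+\eta)^\alpha$ for all $z,z'$. If
  $x,y\in\Omega$ and $r:=|x-y|+\eta\le r_0$, then
  \[
    P_{c_0r^2}\psi(x)-P_{r^2}\psi(y)\le\ee^{-\delta/4}H\,r^\alpha .
  \]
\end{proposition}

The proof cancels the common mass of two kernels, which is Doeblin's coupling
idea. Deducing H\"older continuity from an overlap estimate and a moment bound
goes back to Nash \cite{Nash}. See also \cite{Kus} for coupling methods for
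equations in non-divergence form.

To pass from Theorem~\ref{thm:holder} to Theorem~\ref{thm:skt}, we treat $u$ as
a Schr\"odinger potential and use the following one-sided estimate.

\begin{proposition}\label{prop:form}
  Let $\Omega$ be a bounded $C^2$ domain, $\alpha\in(0,1)$ and $H,M\ge0$. Let
  $w\in W^{2,2}(\Omega)$ satisfy $\partial_nw=0$ and
  $|w(x)-w(y)|\le H|x-y|^\alpha$, and let $0\le u\le\Delta w+M$. For every
  $\varepsilon>0$ there is $C_\varepsilon$, depending only on
  $\varepsilon,\alpha,H,M$, such that
  \[
    \int_\Omega u\,\varphi^2\le\varepsilon\int_\Omega|\nabla\varphi|^2
    +C_\varepsilon\int_\Omega\varphi^2
    \qquad\text{for all }\varphi\in C^1(\cO).
  \]
\end{proposition}

This is a version of the classical form bound for potentials in the Kato class
\cite{AS}. We prove it by one integration by parts against an exponential
weight, a device familiar from the $\bar\partial$-Neumann problem \cite{Cat}.
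The closest statement in the present context is
\cite[Proposition~2]{BDD-simple}. There
$\int u^3\le20\|w\|_\infty\int|\nabla u|^2+9M^3|\Omega|$ is proved, also by
integration by parts, and applied to a reaction-diffusion system for $d\le3$.

The gain in Proposition~\ref{prop:form} is that both $\varepsilon$ and $\varphi$
are free. Taking for $\varphi$ a large power of $u$ closes the $L^p$ energy
estimate directly. This replaces three steps of \cite{BDD}: the improved duality
lemma of \cite{CDF}, an interpolation inequality proved by a covering argument,
and a Sobolev bootstrap. We use no result of \cite{BDD} and no regularity theory
for rough coefficients. We rely on the basic properties of $P_t$, linear $L^p$
theory with a continuous leading coefficient, and Schaefer's fixed point
theorem, each stated where it is used.

Section~\ref{sec:holder} proves Theorem~\ref{thm:holder}. It contains two heat
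kernel bounds (Subsection~\ref{sec:kernel}), the proof of
Proposition~\ref{prop:contraction} (Subsection~\ref{sec:contraction}) and the
absorption argument (Subsection~\ref{sec:conclusion}). Theorem~\ref{thm:skt} is
proved in Section~\ref{sec:skt}, and Proposition~\ref{prop:form} in
Appendix~\ref{sec:form}.

\section{H\"older regularity for increasing solutions}\label{sec:holder}

\subsection{Two estimates for the heat kernel}\label{sec:kernel}

The kernel $\Gamma_t(x,z)$ of $P_t$ is continuous, symmetric and nonnegative,
and $\int_\Omega\Gamma_t(x,z)\dd z=1$. It satisfies $\Gamma_t\le Ct^{-d/2}$ on
bounded time intervals \cite[Theorem~2.4.4]{Dav}. On such intervals we therefore
have
\begin{equation}\label{eq:smoothing}
  \|P_tg\|_\infty\le C\,t^{-d/(2q)}\|g\|_{L^q(\Omega)},\qquad 1\le q\le\infty .
\end{equation}
(Theorem~\ref{thm:skt} needs only the trivial case $q=\infty$.) We write
$\Phi_t(z)=(4\pi t)^{-d/2}\ee^{-|z|^2/(4t)}$ for the Gaussian.

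\begin{lemma}\label{lem:kernel}
  There are $t_0,C>0$, depending only on $\Omega$, such that for $x\in\Omega$
  and $0<t\le t_0$,
  \begin{align}
    \int_\Omega|z-x|\,\Gamma_t(x,z)\dd z&\le3\sqrt{d\,t},\label{eq:moment}\\
    \int_\Omega\big(\Phi_t(z-x)-\Gamma_t(x,z)\big)_+\dd z&\le C\sqrt t .
    \label{eq:lower}
  \end{align}
\end{lemma}

\begin{proof}
  The uniform exterior ball condition gives $\kappa>0$ such that
  \begin{equation}\label{eq:ball}
    (z-x)\cdot n(z)\ge-\kappa|z-x|^2
    \qquad\text{for }x\in\Omega,\ z\in\partial\Omega .
  \end{equation}

  Choose $\varrho\in C^2(\cO)$ with $\varrho\le0$ in $\Omega$, and with
  $\varrho=0$ and $\partial_n\varrho=1$ on $\partial\Omega$. Put
  $b(z)=(1+\ee^{4\kappa\varrho(z)})\,|z-x|^2$. Then $\partial_nb\ge0$ by
  \eqref{eq:ball}, and $\Delta b\le4d+C|z-x|\le5d+Cb$. The function
  $I(t)=\int_\Omega\Gamma_t(x,z)\,b(z)\dd z$ thus satisfies $I(0+)=b(x)=0$ and
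  \[
    I'=\int_\Omega\Gamma_t\,\Delta b-\int_{\partial\Omega}\Gamma_t\,\partial_nb
    \le5d+CI .
  \]
  Hence $I(t)\le9d\,t$ for small $t$. As $b\ge|z-x|^2$, the Cauchy--Schwarz
  inequality gives \eqref{eq:moment}.

  Next let $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$, so that
  $0\le P_{t-s}\varphi\le1$. By Green's formula and \eqref{eq:ball},
  \begin{align*}
    \frac{\mathrm d}{\mathrm ds}\int_\Omega\Phi_s(z-x)\,P_{t-s}\varphi(z)\dd z
    &=-\int_{\partial\Omega}\frac{(z-x)\cdot n}{2s}\,\Phi_s(z-x)\,
      P_{t-s}\varphi(z)\dd S(z)\\
    &\le Cs^{-d/2}\int_{\partial\Omega}\ee^{-|z-x|^2/(8s)}\dd S(z)
     \le Cs^{-1/2}.
  \end{align*}
  The last step holds because $\partial\Omega$ is a finite union of Lipschitz
  graphs. Integration over $s\in(0,t)$ yields
  $\int_\Omega(\Phi_t(z-x)-\Gamma_t(x,z))\,\varphi(z)\dd z\le C\sqrt t$. Taking
  the supremum over $\varphi$ gives \eqref{eq:lower}.
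\end{proof}

\subsection{Contraction of the H\"older seminorm}\label{sec:contraction}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
  We require $c_0r_0^2\le t_0$ and consider the probability densities
  $g_1=\Gamma_{c_0r^2}(x,\cdot)$ and $g_2=\Gamma_{r^2}(y,\cdot)$. On
  $E=\Omega\cap B(y,\sqrt d\,r)$ we have $|z-x|\le2\sqrt d\,r$. So both
  $\Phi_{c_0r^2}(z-x)$ and $\Phi_{r^2}(z-y)$ are at least
  $\ell:=(4\pi c_0r^2)^{-d/2}\ee^{-d}$ on $E$. For small $r_0$, the uniform
  interior ball condition gives $|E|\ge\frac13|B(y,\sqrt d\,r)|$, that is,
  $\ell|E|\ge\frac43\delta$. By \eqref{eq:lower}, after decreasing $r_0$ again,
  \[
    \int_\Omega\min(g_1,g_2)
    \ge\int_E\big(\ell-(\ell-g_1)_+-(\ell-g_2)_+\big)
    \ge\tfrac43\delta-C\sqrt{c_0}\,r\ge\delta .
  \]
  In particular $\delta\le1$, so that $\alpha\le\frac12$.

  The functions $g_+=(g_1-g_2)_+\le g_1$ and $g_-=(g_2-g_1)_+\le g_2$ therefore
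  have a common mass $\theta\le1-\delta$. If $\theta=0$ there is nothing to
  prove. Otherwise $\mathrm d\nu=\theta^{-2}g_+(z)g_-(z')\dd z\dd z'$ is a
  probability measure on $\Omega\times\Omega$. Since
  $|z-z'|+\eta\le|z-x|+r+|z'-y|$, the bound \eqref{eq:moment} gives
  \[
    \int(|z-z'|+\eta)\dd\nu
    \le\frac{3\sqrt{d\,c_0}\,r}{\theta}+r+\frac{3\sqrt d\,r}{\theta}
    \le\frac{Kr}{\theta}.
  \]
  By Jensen's inequality,
  \[
    \int_\Omega(g_1-g_2)\,\psi=\theta\int\big(\psi(z)-\psi(z')\big)\dd\nu
    \le\theta^{1-\alpha}K^\alpha H\,r^\alpha .
  \]
  It remains to note that $\theta^{1-\alpha}\le(1-\delta)^{1/2}\le\ee^{-\delta/2}$
  and $K^\alpha\le\ee^{\delta/4}$.
\end{proof}

\subsection{Conclusion of the H\"older estimate}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
  After rescaling time we may assume $1/c_0\le a\le1$. Put
  \[
    A=\|f_+\|_{L^pL^q}+\|w_\init\|_{\Lip},\qquad
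    B=\|f\|_{L^pL^q}+\|w_\init\|_{\Lip},\qquad
    N=A^{1-\alpha/\gamma}B^{\alpha/\gamma}\ge A .
  \]

  \emph{Step 1: comparison with two heat flows.} For $c>0$ we have
  $\partial_tw-c\Delta w=(1-ca)\partial_tw+cf$. Testing at time $s$ with
  $P_{c(t-s)}\varphi$, where $\varphi\in C_c^\infty(\Omega)$, gives Duhamel's
  formula
  \[
    w(t)=P_{ch}w(t-h)
    +\int_{t-h}^tP_{c(t-s)}\big[(1-ca)\,\partial_tw+cf\big](s)\dd s,
    \qquad 0<h<t\le T .
  \]
  The term $(1-ca)\partial_tw$ is nonnegative for $c=1$ and nonpositive for
  $c=c_0$. We bound the contribution of $f$ by \eqref{eq:smoothing} and
  H\"older's inequality, using $\|s^{-d/(2q)}\|_{L^{p'}(0,h)}=Ch^{\gamma/2}$.
  This gives
  \[
    P_hw(t-h)-CB\,h^{\gamma/2}\le w(t)\le P_{c_0h}w(t-h)+CA\,h^{\gamma/2},
  \]
  and the case $h=t$ follows by continuity in $L^1$. That case and
  $w\ge w_\init$ show that
  \begin{equation}\label{eq:sup}
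    \|w\|_\infty\le CA\le CN .
  \end{equation}
  Both error terms can therefore be replaced by $C\min(A,Bh^{\gamma/2})$, which
  is at most $CNh^{\alpha/2}$:
  \begin{equation}\label{eq:sandwich}
    P_hw(t-h)-CNh^{\alpha/2}\le w(t)\le P_{c_0h}w(t-h)+CNh^{\alpha/2},
    \qquad0<h\le t\le T .
  \end{equation}
  We choose for $w(t,x)$ the upper limit, as $j\to\infty$, of the averages of
  $w(t)$ over $B(x,1/j)$. The outer members of \eqref{eq:sandwich} are
  continuous in $x$, so \eqref{eq:sup} and \eqref{eq:sandwich} then hold at
  every point.

  \emph{Step 2: time increments.} Let $[\,\cdot\,]_\alpha$ be the H\"older
  seminorm in $x$. For $0\le s<t\le T$,
  \begin{equation}\label{eq:time}
    \sup_\Omega|w(t)-w(s)|\le C\big(N+[w(s)]_\alpha\big)(t-s)^{\alpha/2}.
  \end{equation}
  Indeed, let $h=t-s$. If $c_0h>t_0$, use \eqref{eq:sup}. Otherwise use
  \eqref{eq:sandwich} and the bound
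  $|P_{ch}\psi-\psi|\le[\psi]_\alpha(9d\,ch)^{\alpha/2}$, which follows from
  \eqref{eq:moment} and Jensen's inequality.

  \emph{Step 3: space increments.} For $\eta>0$ let
  \[
    H_\eta=\sup_{t\in[0,T]}\ \sup_{x,y\in\Omega}
    \frac{w(t,x)-w(t,y)}{(|x-y|+\eta)^\alpha},
  \]
  which is finite by \eqref{eq:sup}. Fix $t,x,y$ and put $r=|x-y|+\eta$. We
  claim that
  \[
    w(t,x)-w(t,y)\le\big(\ee^{-\delta/4}H_\eta+CN\big)\,r^\alpha ,
  \]
  with $C$ independent of $\eta$. If $r>r_0$, this follows from \eqref{eq:sup}.
  If $r^2>t$, it follows from $[w_\init]_\alpha\le CN$ and \eqref{eq:time} with
  $s=0$. In the remaining case we take $h=r^2$ in \eqref{eq:sandwich}, use the
  upper bound at $x$ and the lower bound at $y$, and apply
  Proposition~\ref{prop:contraction} to $\psi=w(t-r^2)$.

  Thus $H_\eta\le\ee^{-\delta/4}H_\eta+CN$, and so $H_\eta\le CN$. Letting
  $\eta\to0$ gives $[w(t)]_\alpha\le CN$ for all $t$. With \eqref{eq:sup} and
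  \eqref{eq:time}, this proves the theorem.
\end{proof}

\section{Global strong solutions to the triangular SKT system in every dimension}
\label{sec:skt}

Fix a finite $p>d+2$ and $T>0$. We use three standard facts.

\begin{itemize}
  \item[(F1)] If $Z\in X_T$, then $Z$ and $\nabla Z$ are H\"older continuous on
    $\cQ$, with norms at most $C\|Z\|_{X_T}$
    \cite[Chapter~II, Lemma~3.3]{LSU}. So $X_T$ embeds compactly in $C(\cQ)$,
    and is stable under products and under division by elements with positive
    minimum.

  \item[(F2)] Let $\mu\in C(\cQ)$ be positive, let $b,F\in L^p(Q_T)$, and let
    $Z_\init\in C^2(\cO)$ with $\partial_nZ_\init=0$. The problem
    \[
      \partial_tZ-\mu\Delta Z=bZ+F,\qquad\partial_nZ=0,\qquad Z(0)=Z_\init
    \]
    has a unique solution in $X_T$, and
    $\|Z\|_{X_T}\le C(\|F\|_{L^p}+\|Z_\init\|_{C^2})$ \cite[Theorem~2.1]{DHP}.

    The constant is uniform for $\mu$ in a compact set of positive functions in
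    $C(\cQ)$ and $b$ in a bounded set of $L^p$. Otherwise there would be
    solutions $Z_j$ of norm one, with data tending to zero, $\mu_j\to\mu$ and
    $b_j\rightharpoonup b$. By (F1) and uniqueness, $Z_j\to0$ uniformly. Then
    $\partial_tZ_j-\mu\Delta Z_j\to0$ in $L^p$, contradicting the estimate for
    the pair $(\mu,0)$.

  \item[(F3)] Let $\mu,Z\in X_T$ with $\min\mu>0$, and let $c$ be bounded. If
    $\partial_tZ-\Delta(\mu Z)\ge cZ$, $\partial_n(\mu Z)=0$ and $Z(0)\ge0$,
    then $Z\ge0$. Since $\nabla\mu$ is bounded, this follows by testing with the
    negative part of $Z$ and applying Gronwall's lemma.
\end{itemize}

The main point is the following a priori estimate.

\begin{proposition}\label{prop:apriori}
  Let $\lambda\in[0,1]$, and let $(u,v)\in X_T^2$ be a nonnegative solution of
  \eqref{eq:skt}--\eqref{eq:skt-data} on $Q_T$, with each $d_{ij}$ replaced by
  $\lambda d_{ij}$. Then $\|u\|_{X_T}+\|v\|_{X_T}\le C$, where $C$ depends only
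  on $p$, $T$ and the data of Theorem~\ref{thm:skt}.
\end{proposition}

\begin{proof}
  By (F3) we have $v\le\ee^{r_vt}\|v_\init\|_\infty$. Hence $d_1\le\mu\le C$ and
  $|\partial_tv-d_2\Delta v|\le C(1+u)$. Applying (F2) with this source cut off
  after time $t$, we get
  \begin{equation}\label{eq:maxreg}
    \|\Delta v\|_{L^p(Q_t)}\le C\big(1+\|u\|_{L^p(Q_t)}\big),\qquad0<t\le T .
  \end{equation}

  \emph{Step 1: the form bound.} We use the auxiliary functions of
  \cite[Section~3]{BDD}, after removing the linear growth term. Let
  $\tilde u=\ee^{-r_ut}u$, and let $m\in X_T$ solve
  \[
    \partial_tm-d_1\Delta m=\lambda\tilde u\,(d_{11}u+d_{12}v),
    \qquad\partial_nm=0,\qquad m(0)=0 .
  \]
  Then $m\ge0$ and $\partial_t(\tilde u+m)=\Delta(\mu\tilde u+d_1m)$. The
  function $w(t)=\int_0^t(\mu\tilde u+d_1m)\dd s$ therefore satisfies
  \[
    \partial_tw\ge0,\qquad\partial_nw=0,\qquad w(0)=0,\qquad
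    \Delta w+u_\init=\tilde u+m=a\,\partial_tw .
  \]
  Here $a=(\tilde u+m)/(\mu\tilde u+d_1m)$, with $a=1/d_1$ where the denominator
  vanishes, so $1/C\le a\le1/d_1$. Theorem~\ref{thm:holder}, with the bounded
  source $f=u_\init$, gives $\|w\|_{C^\alpha(\cQ)}\le C$ for some $\alpha$
  determined by $T$ and the data. Since
  $0\le\tilde u\le\Delta w+\|u_\init\|_\infty$, Proposition~\ref{prop:form}
  yields
  \begin{equation}\label{eq:form}
    \int_\Omega u(t)\,\varphi^2\le\varepsilon\int_\Omega|\nabla\varphi|^2
    +C_\varepsilon\int_\Omega\varphi^2
    \qquad\text{for all }\varepsilon>0,\ t\in[0,T],\ \varphi\in C^1(\cO).
  \end{equation}

  \emph{Step 2: the energy estimate.} Let $k=p-1>2$ and $\varphi=u^{k/2}$, so
  that $\varphi(t)\in C^1(\cO)$ and $u\varphi^2=u^p$. As in \cite{Des,BDD}, we
  multiply the first equation by $ku^{k-1}$:
  \[
    \frac{\mathrm d}{\mathrm dt}\int_\Omega\varphi^2
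    +\frac{4(k-1)}{k}\int_\Omega\mu|\nabla\varphi|^2
    \le-(k-1)\sigma\int_\Omega\nabla(u^k)\cdot\nabla v+kr_u\int_\Omega u^k
    \le C\int_\Omega u^k\big(1+|\Delta v|\big).
  \]
  We integrate in time, use Young's inequality and \eqref{eq:maxreg}, and add
  $\int_{Q_t}u^p$ to both sides. This gives
  \[
    \int_\Omega\varphi(t)^2+2d_1\int_{Q_t}|\nabla\varphi|^2+\int_{Q_t}u^p
    \le C+C_1\int_{Q_t}u\,\varphi^2 .
  \]
  By \eqref{eq:form} with $\varepsilon=2d_1/C_1$,
  \[
    \int_\Omega\varphi(t)^2+\int_{Q_t}u^p\le C+C\int_{Q_t}\varphi^2 .
  \]
  Gronwall's lemma now gives $\|u\|_{L^p(Q_T)}\le C$.

  \emph{Step 3: linear theory.} By (F2) it follows that $\|v\|_{X_T}\le C$. By
  (F1), $\mu$ then lies in a fixed compact set of continuous functions bounded
  below by $d_1$. The function $U=\mu u$ solves
  \begin{equation}\label{eq:U}
    \partial_tU-\mu\Delta U=\Big(\frac{\partial_t\mu}{\mu}+c\Big)U,
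    \qquad\partial_nU=0,\qquad U(0)=(d_1+\sigma v_\init)\,u_\init,
  \end{equation}
  with $c=r_u-\lambda d_{11}u-\lambda d_{12}v$. The coefficient of $U$ is
  bounded in $L^p(Q_T)$. So (F2) bounds $U$ in $X_T$, and (F1) bounds $u=U/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skt}]
  Schaefer's theorem \cite[Theorem~11.3]{GT} states that a continuous compact
  map $S$ of a Banach space into itself has a fixed point if the solutions of
  $\xi=\lambda S\xi$, $\lambda\in[0,1]$, form a bounded set. We apply it in
  $C(\cQ)^2$.

  Given $(\bar u,\bar v)$, let $v\in X_T$ solve the linear problem
  \[
    \partial_tv-d_2\Delta v=(r_v-d_{21}\bar u-d_{22}\bar v)\,v,
    \qquad\partial_nv=0,\qquad v(0)=v_\init .
  \]
  Then $v\ge0$ by (F3). Let $U$ solve \eqref{eq:U} with $\mu=d_1+\sigma v$ and
  $c=r_u-d_{11}\bar u-d_{12}\bar v$. The function $u=U/\mu$ satisfies
  $\partial_tu-\Delta(\mu u)=cu$, so $u\ge0$ by (F3). We define
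  $S(\bar u,\bar v)=(u,v)$.

  By (F1) and (F2), $S$ maps bounded sets to bounded sets of $X_T^2$, and hence
  is compact. It is also continuous. Indeed, along a convergent sequence of
  arguments, a subsequence of the pairs $(v,U)$ converges uniformly and weakly
  in $X_T^2$. The limit solves the two limiting linear problems, whose solutions
  are unique.

  If $(\bar u,\bar v)=\lambda S(\bar u,\bar v)$, then
  Proposition~\ref{prop:apriori} applies to $S(\bar u,\bar v)$ and gives the
  required bound. So $S$ has a fixed point, which is a nonnegative solution of
  \eqref{eq:skt}--\eqref{eq:skt-data} on $Q_T$.

  Finally, take such a solution $(u_j,v_j)$ on $Q_j$ for each integer $j\ge1$.
  For fixed $T$ and $j\ge T$, Proposition~\ref{prop:apriori} and (F1) bound
  $u_j$, $v_j$ and $(d_1+\sigma v_j)u_j$ in $X_T$. Along a diagonal subsequence,
  these functions converge uniformly on $\cQ$ and weakly in $X_T$ for every $T$.
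  The limit is the required global solution.
\end{proof}

\appendix

\section{Proof of the one-sided estimate}\label{sec:form}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
  Choose $L=L(\varepsilon,\alpha,H)$ such that $Hs^\alpha\le\varepsilon+Ls$ for
  all $s\ge0$. The function
  $\underline w(x)=\inf_{y\in\Omega}(w(y)+L|x-y|)$ is $L$-Lipschitz and
  satisfies $0\le w-\underline w\le\varepsilon$. So the weight
  $\omega=\exp((w-\underline w)/\varepsilon)$ takes values in $[1,\ee]$, and
  \[
    \int_\Omega u\,\varphi^2\le\int_\Omega\omega\,u\,\varphi^2
    \le\int_\Omega\omega\,\varphi^2\Delta w+\ee M\int_\Omega\varphi^2 .
  \]
  Put $\xi=\varphi\nabla w$ and
  $\zeta=\frac{\varphi}{2\varepsilon}\nabla\underline w-\nabla\varphi$. Since
  $\partial_nw=0$, an integration by parts gives
  \[
    \int_\Omega\omega\,\varphi^2\Delta w
    =\int_\Omega\omega\Big(2\,\xi\cdot\zeta-\frac{|\xi|^2}{\varepsilon}\Big)
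    \le\varepsilon\int_\Omega\omega\,|\zeta|^2
    \le2\ee\,\varepsilon\int_\Omega|\nabla\varphi|^2
    +\frac{\ee L^2}{2\varepsilon}\int_\Omega\varphi^2 .
  \]
  Replacing $\varepsilon$ by $\varepsilon/(2\ee)$ finishes the proof.
\end{proof}

\end{document}
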